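\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\title[Steklov discretization under lower curvature bounds]{Coarse discretizations and the Steklov spectrum under lower curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact manifold with sectional curvature at least $-\epsilon^{-2}$, whose boundary has principal curvatures at least $-\epsilon^{-1}$. We associate to $M$ a weighted graph with boundary, whose mesh follows the local thickness of $M$. Every Steklov eigenvalue of this graph is comparable to $\epsilon$ times the Steklov eigenvalue of $M$ with the same index, with constants depending only on the dimension. Nothing is assumed about injectivity radius, volume or collars. For the manifolds and graphs of Colbois, Girouard and Raveendran, we remove the factor $1/k$ from their comparison inequality and determine its dependence on the mesh. A lower Ricci bound is enough if the boundary has a collar of definite width, or is convex and non-collapsed. Examples in every dimension $n\geq3$ show that it is not enough in general.
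\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected compact Riemannian manifold of dimension $n\geq2$ whose boundary $\Sigma$ is smooth and non-empty. A number $\sigma$ is a \emph{Steklov eigenvalue} when some non-zero harmonic function $F$ on $M$ satisfies $\partial_\nu F=\sigma F$ along $\Sigma$. These numbers form a sequence
$$0=\sigma_1(M)<\sigma_2(M)\leq\cdots\nearrow\infty,$$
given by the min-max principle for the quotient $\int_M|\nabla F|^2/\int_\Sigma F^2$.

We ask how much of the geometry must be controlled for a finite graph to determine this spectrum up to a bounded factor. Colbois, Girouard and Raveendran \cite{CGR} gave a first answer. They assume a product collar and lower bounds on Ricci curvature and injectivity radius, and they lose a factor $k$ on the $k$-th eigenvalue. We show that lower curvature bounds alone are enough, and that there is no such loss.

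Let $\delta=d(\cdot,\Sigma)$. Let $\II$ be the second fundamental form of $\Sigma$, positive for a Euclidean ball, and let $H$ be its trace. For $\epsilon>0$, we denote by $\mathcal C(n,\epsilon)$ the class of manifolds such that
\begin{itemize}
\item[H1)] $\Ric\geq-(n-1)\epsilon^{-2}$;
\item[H2)] $\II\geq-\epsilon^{-1}$;
\item[H3)] if a geodesic of length less than $\epsilon$ realizes the distance from a point to $\Sigma$, then the planes containing its velocity have sectional curvature at least $-\epsilon^{-2}$.
\end{itemize}

\begin{remark}
Both H1 and H3 hold if the sectional curvature is at least $-\epsilon^{-2}$. Every $M$ belongs to $\mathcal C(n,\epsilon)$ for small $\epsilon$. A manifold in this class may be arbitrarily collapsed, and different parts of $\Sigma$ may be arbitrarily close to each other. None of the three hypotheses can be omitted from our main theorem, except that H1 implies H3 when $n=2$. See Theorem~\ref{thm:counter} and Remark~\ref{rem:necessary}.
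\end{remark}

\subsection{Discretization and spectral comparison}
Thin parts of $M$ carry many small eigenvalues, so the size of the mesh has to vary.

\begin{defi}\label{def:disc}
A \emph{mesh} is a positive $1$-Lipschitz function $\rho$ on $M$. It determines the distance $d_\rho$ of the metric $\rho^{-2}g$, with open balls $\cB(x,r)$, and the measure $dm=\rho^{-2}d\mathrm{vol}$. For $L\geq1$, a \emph{$(\rho,L)$-discretization} is a finite graph $\Gamma=(V,E)$ with $V\subset M$, together with a boundary $V_\Sigma\subset V\cap\Sigma$, such that
\begin{itemize}
\item[D1)] $d_\rho(x,V)\leq L$ for all $x\in M$, and $d_\rho(x,V_\Sigma)\leq L$ for all $x\in\Sigma$;
\item[D2)] the path distance of $\Gamma$ satisfies $L^{-1}d_\rho\leq d_\Gamma\leq Ld_\rho$ on $V$.
\end{itemize}
\end{defi}

Such graphs always exist with $L=3$ (Lemma~\ref{lem:exist}). Give each vertex the weight $m_v=m(\cB(v,1))$, and for $f:V\to\R$ set
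$$q(f)=\sum_{\{v,w\}\in E}(m_v+m_w)\bigl(f(v)-f(w)\bigr)^2,\qquad
\|f\|_{V_\Sigma}^2=\sum_{v\in V_\Sigma}m_vf(v)^2.$$
Write $N=|V_\Sigma|$. For $1\leq k\leq N$ define
$$\sigma_k(\Gamma)=\min_W\max_{0\neq f\in W}\frac{q(f)}{\|f\|^2_{V_\Sigma}},$$
where $W$ runs over the $k$-dimensional spaces of functions on which $\|\cdot\|_{V_\Sigma}$ is a norm. The mesh suited to $\mathcal C(n,\epsilon)$ is
\begin{equation}\label{eq:mesh}
\rho_\epsilon(x)=\max_{z\in M}\Bigl(\sqrt{\epsilon\min\{\delta(z),\epsilon\}}-d(x,z)\Bigr).
\end{equation}
It lies between $\epsilon/4$ and $\epsilon$ if the rolling radius of $M$, that is the distance from $\Sigma$ to its cut locus, is at least $\epsilon$. In a slab of width $w\leq\epsilon$ it is of order $\sqrt{\epsilon w}$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $C=C(n,L)$ such that, for every $\epsilon>0$ and $M\in\mathcal C(n,\epsilon)$, every $(\rho_\epsilon,L)$-discretization $\Gamma$ of $M$ satisfies
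\begin{equation}\label{eq:main1}
C^{-1}\sigma_k(\Gamma)\leq\epsilon\,\sigma_k(M)\leq C\sigma_k(\Gamma)\qquad\text{for all }1\leq k\leq N.
\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
\epsilon\,\sigma_N(M)\leq C\qquad\text{and}\qquad\epsilon\,\sigma_{N+1}(M)\geq C^{-1}.
\end{equation}
\end{theorem}

Thus all the eigenvalues of $\Gamma$ have the right order of magnitude, and no eigenvalue of $M$ below $1/(C\epsilon)$ is missed. In two situations we can do without H3 and use a constant mesh.

\begin{theorem}\label{thm:ricci}
Suppose that H1 holds, together with one of the following:
\begin{itemize}
\item[(i)] $H\geq-(n-1)\epsilon^{-1}$, and the rolling radius is at least $\epsilon$;
\item[(ii)] $\II\geq0$, and there is $v_0>0$ with $|B(x,\epsilon)|>v_0\epsilon^n$ for all $x\in\Sigma$.
\end{itemize}
Then \eqref{eq:main1} and \eqref{eq:main2} hold for every $(\rho,L)$-discretization with $\rho\equiv\epsilon$. The constant depends only on $n$ and $L$ in case (i), and also on $v_0$ in case (ii).
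\end{theorem}

The class $\mathcal M(\kappa,r_0,n)$ of \cite{CGR}, where $0<r_0<1$, is defined by three conditions. The boundary has a collar isometric to $\Sigma\times[0,1]$. The Ricci curvatures of $M$ and $\Sigma$ are at least $-(n-1)\kappa$ and $-(n-2)\kappa$. The injectivity radius of $\Sigma$, and that of $M$ outside the collar, exceed $r_0$. For $\epsilon<r_0/4$, an unweighted graph $\Gamma$ called an $\epsilon$-discretization is built there; we recall it in Section~\ref{sec:cgr}. Denote its Steklov eigenvalues by $\sigma_k^0(\Gamma)$. Theorem~3 of \cite{CGR} states that
$$a/k<\sigma_k(M)/\sigma_k^0(\Gamma)<b\qquad(2\leq k\leq N),$$
where $a$ and $b$ depend on $\kappa,r_0,n,\epsilon$. The factor $1/k$ is removed there when $k\sigma_k(M)$ is small. See also \cite[Section 6.1.2]{CGGS}.

\begin{cor}\label{cor:cgr}
There is a constant $C=C(n,\kappa)$ such that, for $M\in\mathcal M(\kappa,r_0,n)$ and $0<\epsilon<r_0/4$, every $\epsilon$-discretization in the sense of \cite{CGR} satisfies
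$$C^{-1}\sigma_k^0(\Gamma)\leq\epsilon\,\sigma_k(M)\leq C\sigma_k^0(\Gamma)\qquad\text{for all }1\leq k\leq N.$$
\end{cor}

\subsubsection*{Comments and discussion}
The scheme of averaging and smoothing comes from Kanai \cite{Kanai}, Chavel \cite{Chavel} and Mantuano \cite{Mantuano}, and was adapted to the Steklov problem in \cite{CGR}. Volume weights were used by Coulhon and Saloff-Coste \cite{CSC}. With such weights, Tiwari \cite{Tiwari} recently compared all Laplace eigenvalues under a lower Ricci bound alone. Counting eigenvalues with cells of variable size is familiar for Schr\"odinger operators \cite{Fefferman}.

Audet-Beaumont \cite{AB} proved that the Steklov eigenvalues of suitable proximity graphs converge, with rates, to those of $M$. He assumes two-sided curvature bounds, a diameter bound, and lower bounds on the injectivity and normal injectivity radii, and his constants depend on $\sigma_k(M)$. Lyons \cite{Lyons} proved convergence for random samples of Euclidean domains. Our results are complementary to these. They are uniform in $k$ and allow collapse, but the constants do not tend to $1$.

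The factor $k$ in \cite{CGR} arises from estimating the tangential gradient on $\Sigma$ of a sum of eigenfunctions. We never differentiate along $\Sigma$, and use instead a trace inequality valid for all functions. The main geometric point is that, at the scale \eqref{eq:mesh}, the manifold is star-shaped with respect to a definite proportion of each ball, however thin it may be.

\subsection{Applications and examples}

\subsubsection*{Application 1}
For $k\geq2$, let $r_k$ be the largest $r$ such that $\Sigma$ contains $k$ points at mutual distance at least $r$ in $M$. We obtain a non-asymptotic form of the Weyl law. Finer estimates are known under stronger curvature assumptions \cite{CGH}.

\begin{cor}\label{cor:weyl}
Under H1 and condition (i) of Theorem~\ref{thm:ricci}, there is $C=C(n)$ such that $C^{-1}\leq r_k\sigma_k(M)\leq C$ whenever $r_k\leq\epsilon/2$.
\end{cor}

\subsubsection*{Application 2}
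Let $R=\max\delta$ be the inradius, and let $D$ be the diameter of $\Sigma$ for the distance of $M$. For convex Euclidean domains, bounds related to the next one appear in \cite{ABHN,HM}.

\begin{cor}\label{cor:gap}
There is $C=C(n)$ such that, if the sectional curvature is non-negative and $\II\geq0$, then
$$C^{-1}\frac{\min\{R,D\}}{D^2}\leq\sigma_2(M)\leq C\frac{\min\{R,D\}}{D^2}.$$
\end{cor}

\subsubsection*{Application 3}
In view of \cite{Tiwari}, one might expect Ricci curvature to suffice in Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}. It does not.

\begin{theorem}\label{thm:counter}
For every $n\geq3$ there are $n$-manifolds $M_j$ with $\Ric\geq0$ and totally geodesic boundary, with $D_j$ and $\diam M_j$ between two positive constants, such that
$$\lim_{j\to\infty}\sigma_k(M_j)/R_j=0\qquad\text{for every }k.$$
Without H3, inequality \eqref{eq:main1} fails already for $k=2$. If $n\geq20$, the $M_j$ can be chosen so that also $\sigma_k(M_j)|\Sigma_j|/|M_j|\to0$ for every $k$.
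\end{theorem}

The last assertion shows that a graph of fixed mesh cannot be repaired by weighting its boundary vertices with areas (Remark~\ref{rem:area}). We do not know whether that assertion holds for $3\leq n\leq19$.

\subsection{Notations}
The length distance of $M$ is $d$, its open balls are $B(x,r)$, and $\mu$ is the area measure of $\Sigma$, seen as a measure on $M$. We write $\cE(F;U)=\int_U|\nabla F|^2d\mathrm{vol}$, $\cE(F)=\cE(F;M)$ and $\|F\|_\Sigma^2=\int F^2d\mu$. The letters $c,C$ denote positive constants which may change from line to line, and $X\asymp Y$ means $cY\leq X\leq CY$. These constants depend on $A$ and $L$ in Sections~\ref{sec:disc} and~\ref{sec:regular}, and afterwards on $n$ unless we say otherwise.

Multiplying all lengths, as well as $\epsilon$ and $\rho$, by the same factor changes neither $d_\rho$, nor $\sigma_k(\Gamma)$, nor $\epsilon\sigma_k(M)$. \emph{We therefore take $\epsilon=1$ until the end of the proof of Theorem~\ref{thm:ricci}.}

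\subsection{Plan of the paper}
Section~\ref{sec:disc} introduces regular meshes, and Section~\ref{sec:regular} proves the spectral comparison for them. Section~\ref{sec:prelim} contains the geometric lemmas. In Section~\ref{sec:proof} they are used to show that our meshes are regular. Section~\ref{sec:appl} treats the applications and examples.

\section{Discretization with a variable mesh}\label{sec:disc}

\begin{lemma}\label{lem:exist}
Let $V_\Sigma$ be a maximal $1$-separated subset of $(\Sigma,d_\rho)$. Extend it to a maximal $1$-separated subset $V$ of $(M,d_\rho)$, and join distinct vertices when $d_\rho(v,w)<3$. The result is a $(\rho,3)$-discretization.
\end{lemma}

\begin{proof}
Maximality gives D1, and clearly $d_\rho\leq3d_\Gamma$. Cut a shortest path from $v$ to $w\neq v$ into $\lceil d_\rho(v,w)\rceil$ equal pieces, and replace each division point by a vertex at distance less than $1$. Consecutive vertices are equal or adjacent, so $d_\Gamma\leq d_\rho+1\leq2d_\rho$.
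\end{proof}

\begin{defi}
Let $A\geq2$. A mesh $\rho$ is \emph{$A$-regular} if, for all $x\in M$, $0<r\leq\rho(x)/A$ and $F\in H^1(M)$,
\begin{gather}
|B(x,2r)|\leq A|B(x,r)|,\tag{R1}\\
\inf_{a\in\R}\int_{B(x,r)}(F-a)^2d\mathrm{vol}\leq Ar^2\cE(F;B(x,Ar)),\tag{R2}\\
\frac1{A\rho(x)^2}\leq\frac{\mu(B(x,r))}{|B(x,r)|}\leq\frac A{r\rho(x)}\qquad\text{if }x\in\Sigma.\tag{R3}
\end{gather}
\end{defi}

Until the end of Section~\ref{sec:regular}, $\rho$ is $A$-regular and $\Gamma$ is a $(\rho,L)$-discretization. On $B(x,\rho(x)/2)$ the function $\rho$ stays between $\rho(x)/2$ and $2\rho(x)$. Hence
$$B(x,r\rho(x)/2)\subset\cB(x,r)\subset B(x,2r\rho(x))\qquad(r\leq1/4).$$
Inserting these inclusions in (R1)--(R3), we find $A_1=A_1(A)\geq4$ such that, for $r\leq1/A_1$,
\begin{gather}
m(\cB(x,2r))\leq A_1m(\cB(x,r)),\label{eq:N1}\\
\inf_{a\in\R}\int_{\cB(x,r)}(F-a)^2dm\leq A_1r^2\cE(F;\cB(x,A_1r)),\label{eq:N2}\\
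A_1^{-1}m(\cB(x,r))\leq\mu(\cB(x,r))\leq A_1r^{-1}m(\cB(x,r))\qquad\text{if }x\in\Sigma.\label{eq:N3}
\end{gather}

\begin{lemma}\label{lem:vol}
For $0<s\leq t$ there is $C=C(A,s,t)$ such that $m(\cB(y,t))\leq Cm(\cB(x,s))$ whenever $d_\rho(x,y)\leq t$. An $s$-separated set has at most $C$ points in any ball $\cB(x,t)$.
\end{lemma}

\begin{proof}
Let $r=1/(4A_1)$ and $t\geq r$. Take a maximal $2r$-separated set $\{z_i\}$ in the closed ball of centre $x$ and radius $t-r$. The balls $\cB(z_i,r)$ are disjoint and lie in $\cB(x,t)$. Since $d_\rho$ is a length distance, the balls $\cB(z_i,4r)$ cover $\cB(x,t+r)$. So \eqref{eq:N1} gives $m(\cB(x,t+r))\leq A_1^2m(\cB(x,t))$. Iterating this and \eqref{eq:N1} proves the first assertion. The second follows by adding up the measures of disjoint balls of radius $s/2$.
\end{proof}

By D2 the set $V$ is $1/L$-separated, and adjacent vertices are at distance at most $L$. Therefore $\Gamma$ has bounded degree, vertices at bounded distance have comparable weights, and balls of a fixed radius centred on $V$ have bounded overlap. We use these facts freely.

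\section{Spectral comparison for regular meshes}\label{sec:regular}

\begin{prop}\label{prop:regular}
If $\rho$ is $A$-regular, then every $(\rho,L)$-discretization satisfies \eqref{eq:main1} and \eqref{eq:main2} with $\epsilon=1$ and $C=C(A,L)$.
\end{prop}

\subsection{A trace inequality}
Put $s_j=2^{-j}/(4A_1^2)$ for $j\geq0$. Given $F\in C^\infty(M)$, let $F_j(x)$ be its $m$-average over $\cB(x,s_j)$. The proof below is the usual telescoping argument; compare \cite{HK}.

\begin{lemma}\label{lem:trace}
We have $\|F-F_0\|_\Sigma^2\leq C\cE(F)$.
\end{lemma}

\begin{proof}
By \eqref{eq:N1} and \eqref{eq:N2},
\begin{equation}\label{eq:step}
|F_{j+1}(x)-F_j(x)|^2\leq Cs_j^2\,\frac{\cE(F;\cB(x,A_1s_j))}{m(\cB(x,s_j))}.
\end{equation}
Fix $z\in M$ and let $Z=\Sigma\cap\cB(z,A_1s_j)$. For $x\in Z$ we have $Z\subset\cB(x,2A_1s_j)$, so \eqref{eq:N3} and \eqref{eq:N1} give $\mu(Z)\leq Cs_j^{-1}m(\cB(x,s_j))$. Consequently
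$$\int_Z\frac{d\mu(x)}{m(\cB(x,s_j))}\leq\frac C{s_j}.$$
Integrating \eqref{eq:step} over $\Sigma$ and applying Fubini's theorem gives $\|F_{j+1}-F_j\|^2_\Sigma\leq Cs_j\cE(F)$. Now $F_j\to F$ uniformly, and $\sum_j\sqrt{s_j}$ converges.
\end{proof}

\subsection{From smooth to discrete functions}
Define $\mathcal DF(v)=F_0(v)$ for $v\in V$.

\begin{lemma}\label{lem:D}
There is $C_1=C_1(A,L)$ such that every $F\in C^\infty(M)$ satisfies
$$q(\mathcal DF)\leq C_1\cE(F),\qquad\|F\|_\Sigma^2\leq C_1\|\mathcal DF\|_{V_\Sigma}^2+C_1\cE(F).$$
\end{lemma}

\begin{proof}
If $d_\rho(x,y)\leq s_0$, then $\cB(x,s_0)$ and $\cB(y,s_0)$ lie in $\cB(x,2s_0)$. By \eqref{eq:N2} and Lemma~\ref{lem:vol},
$$m(\cB(x,1))\,|F_0(x)-F_0(y)|^2\leq C\cE(F;\cB(x,1)).$$
Applying this a bounded number of times along a shortest path, we get
\begin{equation}\label{eq:chain}
m_v|F_0(v)-F_0(y)|^2\leq C\cE(F;\cB(v,L+1))\qquad\text{if }d_\rho(v,y)\leq L.
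\end{equation}
Summing over the edges proves the first inequality.

The sets $\Sigma_v=\{y\in\Sigma:d_\rho(v,y)\leq L\}$, with $v\in V_\Sigma$, cover $\Sigma$. Each is covered by a bounded number of balls of radius $s_0$ centred on $\Sigma_v$, so $\mu(\Sigma_v)\leq Cm_v$ by \eqref{eq:N3}. With \eqref{eq:chain} this gives
$$\|F_0\|_\Sigma^2\leq C\sum_{v\in V_\Sigma}\Bigl(m_vF_0(v)^2+\cE(F;\cB(v,L+1))\Bigr)\leq C\|\mathcal DF\|_{V_\Sigma}^2+C\cE(F).$$
Lemma~\ref{lem:trace} completes the proof.
\end{proof}

\subsection{From discrete to Lipschitz functions}
Let $s=\min\{1/(4L),1/A_1\}$, and for $v\in V$ put
\begin{gather*}
\psi_v=\min\{1,(L+1-d_\rho(v,\cdot))_+\},\qquad\chi_v=\min\{1,(2-d_\rho(v,\cdot)/s)_+\},\\
\varphi_v=\chi_v+\Bigl(1-\sum_w\chi_w\Bigr)\frac{\psi_v}{\sum_w\psi_w}.
\end{gather*}
Here $1\leq\sum_w\psi_w\leq C$, and the sets $\{\chi_v>0\}$ are disjoint. So the $\varphi_v$ form a partition of unity. The function $\varphi_v$ equals $1$ on $\cB(v,s)$, vanishes outside $\cB(v,L+1)$, and satisfies $|\nabla\varphi_v|\leq C/\rho$ almost everywhere. Define $\mathcal Sf=\sum_vf(v)\varphi_v$.

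\begin{lemma}\label{lem:S}
Every $f:V\to\R$ satisfies $\cE(\mathcal Sf)\leq Cq(f)$ and $\|\mathcal Sf\|^2_\Sigma\geq c\|f\|^2_{V_\Sigma}$.
\end{lemma}

\begin{proof}
Since $\nabla\mathcal Sf=\sum_w(f(w)-f(v))\nabla\varphi_w$ for any $v$,
$$\cE(\mathcal Sf;\cB(v,L+1))\leq Cm_v\sum_{w:\,d_\rho(v,w)\leq2L+2}\bigl(f(w)-f(v)\bigr)^2.$$
Each $w$ in this sum is joined to $v$ by a path with at most $L(2L+2)$ edges, whose vertices have weights comparable to $m_v$. When we sum over $v$, each edge occurs in a bounded number of these paths. The first inequality follows.

For the second, $\mathcal Sf=f(v)$ on $\cB(v,s)$. These balls are disjoint, and $\mu(\cB(v,s))\geq cm_v$ for $v\in V_\Sigma$ by \eqref{eq:N3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Apply $\mathcal S$ to a space realizing $\sigma_k(\Gamma)$. Lemma~\ref{lem:S} and the min-max principle give $\sigma_k(M)\leq C\sigma_k(\Gamma)$ for $k\leq N$. Functions vanishing outside $V_\Sigma$ satisfy $q(f)\leq C\|f\|_{V_\Sigma}^2$. Hence $\sigma_N(\Gamma)\leq C$, and so $\sigma_N(M)\leq C$.

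Now let $k\geq1$ be such that $\sigma_k(M)\leq1/(2C_1)$. If $F$ is in the span of the first $k$ eigenfunctions, then $\cE(F)\leq\sigma_k(M)\|F\|_\Sigma^2$, and Lemma~\ref{lem:D} gives
$$\|F\|_\Sigma^2\leq2C_1\|\mathcal DF\|_{V_\Sigma}^2.$$
Thus $F\mapsto\mathcal DF|_{V_\Sigma}$ is injective on this span. It follows that $k\leq N$ and $\sigma_k(\Gamma)\leq2C_1^2\sigma_k(M)$. In particular $\sigma_{N+1}(M)>1/(2C_1)$. Finally, if $k\leq N$ and $\sigma_k(M)>1/(2C_1)$, then $\sigma_k(\Gamma)\leq C\leq2CC_1\sigma_k(M)$.
\end{proof}

\section{Preliminary results in comparison geometry}\label{sec:prelim}

In this section $\Ric\geq-(n-1)$.

\subsection{Visible points}
Say that $y$ is \emph{visible} from an interior point $p$ if some shortest path from $p$ to $y$ avoids $\Sigma$, except possibly at $y$. Such a path is a geodesic $t\mapsto\exp_p(t\xi)$. Let $J(t,\xi)$ be the volume density in polar coordinates at $p$. Along the path, $J/\sinh^{n-1}t$ is non-increasing by Bishop's comparison theorem. Hence
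\begin{equation}\label{eq:J}
J(st,\xi)\geq cs^{n-1}J(t,\xi)\qquad\text{for }0<s\leq1\text{ and }t\leq\min\{d(p,y),3\}.
\end{equation}
So the contraction $\Phi_{p,s}:\exp_p(t\xi)\mapsto\exp_p(st\xi)$, defined almost everywhere on the visible part of $B(p,3)$, is injective and has Jacobian at least $cs^n$. Part (b) below is the segment inequality of Cheeger and Colding \cite{CC}.

\begin{lemma}\label{lem:visible}
Let $x\in M$, $r\leq1$ and $B=B(x,r)$.
\begin{itemize}
\item[(a)] If $d(x,p)\leq r/2$ and all of $B(p,3r)$ is visible from $p$, then
$$|B(x,2r)|\leq|B(p,3r)|\leq C|B(p,r/2)|\leq C|B|.$$
\item[(b)] If $G\subset B\setminus\Sigma$ has positive measure and all of $B$ is visible from each point of $G$, then
$$\inf_a\int_B(F-a)^2\leq Cr^2\frac{|B|}{|G|}\,\cE(F;B(x,2r)).$$
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $\Phi_{p,1/6}$. For (b), we may assume that $F$ is smooth. Almost every pair $(z,y)\in G\times B$ is joined by a unique minimizing geodesic $\gamma_{zy}:[0,1]\to M\setminus\Sigma$. It lies in $B(x,2r)$, and
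$$(F(y)-F(z))^2\leq4r^2\int_0^1|\nabla F|^2(\gamma_{zy}(s))\,ds.$$
For $s\geq1/2$, integrate first in $y$, using $\gamma_{zy}(s)=\Phi_{z,s}(y)$. For $s\leq1/2$, integrate first in $z$, using $\gamma_{zy}(s)=\Phi_{y,1-s}(z)$. This gives
$$\int_G\int_B(F(y)-F(z))^2\leq Cr^2(|G|+|B|)\,\cE(F;B(x,2r)).$$
Take for $a$ the average of $F$ over $G$ and apply Jensen's inequality.
\end{proof}

\subsection{The distance to the boundary}
Along an inward normal geodesic, before the cut locus of $\Sigma$, the Hessian $S$ of $\delta$ and its trace $h$ satisfy
\begin{equation}\label{eq:riccati}
h'\leq(n-1)-|S|^2\leq(n-1)-\frac{h^2}{n-1},\qquad h(0)=-H.
\end{equation}
If $H\geq-(n-1)$, it follows that $h\leq n-1$. This gives a local form of the Heintze--Karcher inequality \cite{HeK}.

\begin{lemma}\label{lem:HK}
Suppose that $H\geq-(n-1)$, $x\in\Sigma$, $r\leq1$, and $\delta\leq w$ on $B(x,r/2)$. Then $|B(x,r/2)|\leq e^{n-1}w\,\mu(B(x,r))$.
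\end{lemma}

\begin{proof}
Each point of $B(x,r/2)$ is reached from $\Sigma\cap B(x,r)$ by a minimizing normal geodesic of length $t\leq\min\{w,1\}$. Along it, the Jacobian of the normal exponential map is $\exp\int_0^th\leq e^{n-1}$.
\end{proof}

The next lemma is the key to Theorem~\ref{thm:main}. Its first step is a variant of the concavity theorem of Cheeger and Gromoll \cite{CG}. Put $u=\min\{\delta,1\}$.

\begin{lemma}\label{lem:star}
Let $M\in\mathcal C(n,1)$, and let $p,y\in M$ satisfy $0<\ell=d(p,y)\leq\sqrt{u(p)}$. Then every unit speed shortest path $\gamma$ from $p$ to $y$ satisfies
\begin{equation}\label{eq:star}
u(\gamma(t))\geq\frac{\ell-t}{2\ell}\,u(p)\qquad(0\leq t\leq\ell).
\end{equation}
In particular $y$ is visible from $p$. If $y\in\Sigma$, then $\gamma$ meets $\Sigma$ at an angle $\alpha$ with $\sin\alpha\geq u(p)/(2\ell)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $u(\gamma(t))-t^2/2$ is concave along any unit speed geodesic $\gamma$ of the interior.} It suffices to find, at each $t_0$, a smooth function touching $u\circ\gamma$ from above with second derivative at most $1$ at $t_0$. Let $a=\delta(\gamma(t_0))$. If $a\geq1$, take the constant $1$.

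If $a<1$, let $\zeta:[0,a]\to M$ be a shortest geodesic from $\Sigma$ to $\gamma(t_0)$. Write $\gamma'(t_0)=b\zeta'(a)+X$ with $X\perp\zeta'(a)$, and extend $X$ to a parallel field along $\zeta$. Choose a variation of $\zeta$ through curves from $\Sigma$ to $\gamma(t)$, with variation field $b(s/a)\zeta'(s)+e^{s-a}X$. The length of these curves touches $u\circ\gamma$ from above at $t_0$. By the second variation formula, H2 and H3, its second derivative there is at most
$$|X|^2\Bigl(\int_0^a2e^{2(s-a)}ds+e^{-2a}\Bigr)=|X|^2\leq1.$$

\emph{Step 2.} Let $\ell'$ be the first time at which the shortest path $\gamma$ meets $\Sigma$, with $\ell'=\ell$ if there is none. On $[0,\ell']$ the path is a geodesic. Step 1 and $\ell'^2\leq u(p)$ give
$$u(\gamma(t))\geq\frac{\ell'-t}{\ell'}u(p)-\frac{t(\ell'-t)}2\geq\frac{\ell'-t}{2\ell'}u(p).$$
So if $\gamma(\ell')\in\Sigma$, the angle $\alpha$ of arrival satisfies $\sin\alpha\geq u(p)/(2\ell')>0$.

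\emph{Step 3: $\ell'=\ell$.} Suppose not. Take a chart onto a half-space $\{x_n\geq0\}$, centred at $\gamma(\ell')$, in which $g$ is Euclidean at the origin. The points $P^\pm=\gamma(\ell'\pm s)$ satisfy $|P^\pm|\leq s+o(s)$, $P_n^-=s\sin\alpha+o(s)$ and $P^+_n\geq0$. Hence
$$|P^+-P^-|^2\leq2s^2(1+\cos\alpha)+o(s^2).$$
For small $s$, the straight segment from $P^-$ to $P^+$ has length less than $2s$. This contradicts minimality.
\end{proof}

\begin{remark}\label{rem:convex}
We also need the known fact that, if $\II\geq0$, every point is visible from every interior point. To see it, let $-K<0$ be any lower bound for the sectional curvature. Step 1, with $X$ in place of $e^{s-a}X$, gives $(\delta\circ\gamma)''\leq K\,\delta\circ\gamma$ in the support sense. Comparison with a multiple of $\sinh(\sqrt K(\ell'-t))$ shows that geodesics from the interior arrive at $\Sigma$ transversally, and Step 3 applies.
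\end{remark}

\section{Proof of the main comparison inequalities}\label{sec:proof}

\subsection{Lower curvature bounds}
By Proposition~\ref{prop:regular}, Theorem~\ref{thm:main} follows from the next statement.

\begin{prop}
If $M\in\mathcal C(n,1)$, then $\rho=\rho_1$ is an $A$-regular mesh with $A=A(n)$.
\end{prop}

\begin{proof}
The function $\rho(x)=\max_z(\sqrt{u(z)}-d(x,z))$ is $1$-Lipschitz and at most $1$. It is positive: take $z=x$ if $x\notin\Sigma$, and otherwise take $z$ close to $x$ on the inward normal. Fix $x$, and write $\rho$ for $\rho(x)$.

\emph{Deep points.} We claim that
\begin{equation}\label{eq:deep}
\text{for }0<r\leq\rho\text{ there is }p\text{ with }d(x,p)\leq r\text{ and }u(p)\geq r\rho.
\end{equation}
Let $z$ attain the maximum and let $\ell=d(x,z)$, so that $u(z)=(\rho+\ell)^2$. If $\ell\leq r$, take $p=z$. Otherwise Lemma~\ref{lem:star} applies to a shortest path from $z$ to $x$. Its point $p$ at distance $r$ from $x$ satisfies $u(p)\geq r(\rho+\ell)^2/(2\ell)\geq2r\rho$. This proves \eqref{eq:deep}.

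From now on $r\leq\rho/32$ and $B=B(x,r)$. By \eqref{eq:deep} there is $p$ with
$$d(x,p)\leq r/2,\qquad u(p)\geq r\rho/2\geq16r^2.$$

\emph{Proof of (R1).} By Lemma~\ref{lem:star}, all of $B(p,4r)$ is visible from $p$. Apply Lemma~\ref{lem:visible}(a).

\emph{Proof of (R2).} Let $G=\{z\in B:u(z)\geq u(p)/4\}$. By \eqref{eq:star}, $G$ contains $\Phi_{p,1/2}(B(p,r/2))$. Hence $|G|\geq c|B(p,r/2)|\geq c|B|$. Each $z\in G$ has $u(z)\geq4r^2$, so all of $B$ is visible from $z$ by Lemma~\ref{lem:star}. Apply Lemma~\ref{lem:visible}(b).

\emph{Proof of (R3).} Let $x\in\Sigma$. For $z\in B(x,\rho)$ we have $\delta(z)<1$, and the definition of $\rho$ gives $\sqrt{\delta(z)}\leq\rho+d(x,z)\leq2\rho$. Lemma~\ref{lem:HK} with $w=4\rho^2$, together with (R1), gives $|B|\leq C\rho^2\mu(B)$. This is the lower bound.

For the upper bound, let $U$ be the set of initial unit vectors of shortest paths from $p$ to points of $\Sigma\cap B$. For $\xi\in U$, let $\ell(\xi)<2r$ be the length of the path and $\alpha(\xi)$ its angle with $\Sigma$. By Lemma~\ref{lem:star}, $\ell(\xi)$ is the first time at which the geodesic hits $\Sigma$, and $\sin\alpha(\xi)\geq u(p)/(2\ell(\xi))$. By transversality, the first hitting time is smooth near each point of $U$. The map $\xi\mapsto\exp_p(\ell(\xi)\xi)$ sends $U$ onto $\Sigma\cap B$, with Jacobian $J(\ell(\xi),\xi)/\sin\alpha(\xi)$. The area formula and \eqref{eq:J} give
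\begin{align*}
\mu(B)&\leq\frac2{u(p)}\int_U\ell(\xi)J(\ell(\xi),\xi)\,d\xi
\leq\frac C{u(p)}\int_U\int_0^{\ell(\xi)}J(t,\xi)\,dt\,d\xi\\
&\leq\frac C{u(p)}|B(p,2r)|\leq\frac C{r\rho}|B|.\qedhere
\end{align*}
\end{proof}

\subsection{Lower Ricci bounds}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
We show that the mesh $\rho\equiv1$ is regular.

\emph{Case (i).} We first compare the collar with a product. The estimate on $\int|S|^2$ is in the spirit of Anderson and Cheeger \cite{AC}. Along each normal geodesic, $h$ is finite on $[0,1)$. By \eqref{eq:riccati} this forces $h(1/2)\geq-(n-1)\coth(1/2)$, since otherwise $h$ would tend to $-\infty$ before time $1$. Integrating \eqref{eq:riccati} gives
$$\int_0^{1/2}|S|^2dt\leq h(0)-h(1/2)+\frac{n-1}2\leq4(n-1).$$
In normal coordinates $g=dt^2+g_t$ and $\partial_tg_t=2S$. So the lengths of a vector for $g_t$ and $g_0$ differ by a factor at most $\exp\int_0^{1/2}|S|$. Thus on $\Sigma\times[0,1/2]$ the metric $g$ is $K$-bi-Lipschitz to $dt^2+g_0$, with $K=e^{\sqrt{2(n-1)}}$.

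All radii below are smaller than a suitable constant depending on $n$. If $\delta(x)\geq1/4$, Lemma~\ref{lem:visible} with $p=x$ and $G=B$ gives (R1) and (R2). Now let $x=(y,t)$ with $t\leq1/4$, and put $x^*=(y,1/4)$. Let $B_\Sigma$ denote intrinsic balls of $\Sigma$, and set
$$a(r)=\mu(B_\Sigma(y,r)),\qquad Q(x,r)=B_\Sigma(y,r)\times\{t'\geq0:|t'-t|<r\}.$$
Then $|Q(x,r)|\asymp ra(r)$ and
$$Q(x,r/(2K))\subset B(x,r)\subset Q(x,Kr).$$
The same holds at $x^*$, where (R1) is known, so $a(2r)\leq Ca(r)$. Therefore $|B(x,r)|\asymp ra(r)$, and $\mu(B(x,r))\asymp a(r)$ when $t=0$. This proves (R1) and (R3).

For (R2), consider the translation $\tau(y',t')=(y',t'+\frac14-t)$ and the folding map $\pi(y',t')=(y',|t'-\frac14+t|)$. They satisfy $\pi\circ\tau=\mathrm{id}$ and
$$\tau(B(x,r))\subset B(x^*,2K^2r),\qquad\pi(B(x^*,4K^2r))\subset B(x,8K^4r).$$
Both maps are piecewise isometries of the product metric, and $\pi$ is at most two-to-one. Applying Lemma~\ref{lem:visible}(b) to $F\circ\pi$ at $x^*$, we obtain
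\begin{align*}
\inf_b\int_{B(x,r)}(F-b)^2&\leq C\inf_b\int_{B(x^*,2K^2r)}(F\circ\pi-b)^2\\
&\leq Cr^2\cE(F\circ\pi;B(x^*,4K^2r))\leq Cr^2\cE(F;B(x,8K^4r)).
\end{align*}

\emph{Case (ii).} Remark~\ref{rem:convex} and Lemma~\ref{lem:visible} give (R1) and (R2). Lemma~\ref{lem:HK} with $w=1$ then gives the lower bound in (R3). For the upper bound we use two published results. A manifold with $\II\geq0$ and $\Ric\geq-(n-1)$, with its volume measure, is an $\mathrm{RCD}(-(n-1),n)$ space \cite{Han}. In such a space, if $|B(x,1)|>v_0$ at a boundary point $x$, then
$$\mu(B(x,r))\leq C(n,v_0)r^{n-1}\qquad(0<r<1)$$
by a theorem of Bru\`e, Naber and Semola \cite[Theorem 1.4(i)]{BNS}. On the other hand, \eqref{eq:J} at interior points tending to $x$ gives $|B(x,r)|\geq cv_0r^n$.
\end{proof}

\subsection{Cylindrical boundaries}\label{sec:cgr}
We return to arbitrary $\epsilon$. In \cite{CGR}, $V_\Sigma$ is a maximal $\epsilon$-separated subset of $\Sigma$. The other vertices form a maximal $\epsilon$-separated subset of $M'=\{\delta\geq4\epsilon\}$ which contains the points $v'=(v,4\epsilon)$, $v\in V_\Sigma$. Vertices at distance less than $3\epsilon$ are adjacent, and so are $v$ and $v'$. The numbers $\sigma_k^0(\Gamma)$ are defined like $\sigma_k(\Gamma)$, with every coefficient in $q$ and $\|\cdot\|_{V_\Sigma}$ replaced by $1$.

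\begin{proof}[Proof of Corollary~\ref{cor:cgr}]
The set $V$ is $\epsilon$-separated and $3\epsilon$-dense in $M$, and $d\leq4\epsilon d_\Gamma$. The normal projection $M\to M'$ is $1$-Lipschitz and sends $v$ to $v'$. The argument of Lemma~\ref{lem:exist}, carried out in $M'$, gives $d_\Gamma\leq d/\epsilon+3\leq4d/\epsilon$ for distinct vertices.

Let $\Lambda=\max\{1,\sqrt\kappa\}$ and $\epsilon'=\epsilon/\Lambda$. Then $\Gamma$ is a $(\rho,4\Lambda)$-discretization for $\rho\equiv\epsilon'$, and Theorem~\ref{thm:ricci}(i) applies at the scale $\epsilon'$. It remains to check that $|B(v,\epsilon')|\asymp\epsilon'^n$ for every vertex, for then $\sigma_k(\Gamma)\asymp\sigma_k^0(\Gamma)$.

The upper bound is Bishop's inequality, which applies by Remark~\ref{rem:convex}. For the lower bound, note that $B(v,\epsilon')$ contains either a ball of radius $\epsilon'/2$ outside the collar, or the product of a ball of $\Sigma$ of radius $\epsilon'/4$ with an interval of length $\epsilon'/4$ inside the collar. In both cases we use Croke's inequality \cite[Proposition 14]{Croke}: in dimension $l$, a ball of radius $r$ on which the injectivity radius is at least $2r$ has volume at least $c(l)r^l$.
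\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Counting eigenvalues}

\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
The hypotheses persist when $\epsilon$ is decreased. With the constant mesh $r_k$, Lemma~\ref{lem:exist} provides a discretization with $N\geq k$, so $r_k\sigma_k(M)\leq C$ by \eqref{eq:main2}. With the mesh $2r_k$ it provides one with $N<k$, so $2r_k\sigma_k(M)\geq c$.
\end{proof}

\subsection{Non-negative curvature}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Here $M\in\mathcal C(n,\epsilon)$ for every $\epsilon>0$. Let $w=\min\{R,D\}$, and choose $z$ with $\delta(z)=w$. Then $d(x,z)\leq2D$ for all $x\in\Sigma$.

For $\epsilon=25D^2/w$ we get $\rho_\epsilon\geq3D$ on $\Sigma$. Hence $\rho_\epsilon\geq2D$ along shortest paths between boundary points, and $\Sigma$ has $d_{\rho_\epsilon}$-diameter at most $1/2$. The graph of Lemma~\ref{lem:exist} has $N=1$, so $\sigma_2(M)\geq c/\epsilon$ by \eqref{eq:main2}.

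For $\epsilon=D^2/w$ we have $\rho_\epsilon\leq\sqrt{\epsilon\min\{R,\epsilon\}}\leq D$. Two boundary points at distance $D$ are then $1$-separated. We can therefore arrange $N\geq2$, and $\sigma_2(M)\leq C/\epsilon$.
\end{proof}

\subsection{Manifolds with non-negative Ricci curvature}
We use doubly warped products. In the second family, the concavity of one warping function compensates for the convexity of the other, as in the examples of Wei \cite{Wei}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{First family: $n\geq3$.} It suffices to treat $n=3$ and then multiply by a fixed flat torus. Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Given $a,b\geq1$, choose smooth functions $p,q$ on $\R$ as follows:
\begin{itemize}
\item $p$ is non-increasing, equals a constant $p_0$ for $s\leq-a-2$, and equals $e^{-2s}\chi(s)$ for $s\geq-a-1$;
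\item $q$ is non-decreasing, with $q=0$ for $s\leq-a-1$, $q=1$ on $[-a,2]$, and $q=b$ for $s\geq3$.
\end{itemize}
On $s\leq2$ the choices are made independently of $b$. Put $\phi=\exp\int_0^sp$, $\psi=\exp(-\int_0^sq)$ and
$$g=(\phi\psi)^2ds^2+\phi^2d\theta^2+\psi^2dy^2.$$
The eigenvalues of the Ricci tensor, multiplied by $(\phi\psi)^2$, are
$$-\dot p,\qquad\dot q,\qquad\dot q-\dot p-2pq.$$
They are non-negative, since $-\dot p\geq2p\geq2pq$ on $[-a-1,2]$ and $pq=0$ elsewhere.

Near $s=-\infty$ we have $\psi=\psi_0$, and near $s=+\infty$ we have $\phi=\phi_\infty$, both constant. The metric is flat in these two regions. Give $\theta$ the period $2\pi\psi_0/p_0$, and give $y$ the period $2\eta$, where $\eta=\pi\phi_\infty/b$. Then $g$ extends smoothly to $S^3$ by adding a circle at each end. Let $M=\{0\leq y\leq\eta\}$. Its boundary is the fixed set of the isometry $y\mapsto-y$, so it is totally geodesic.

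On $[-1,1]$ the functions $\phi,\psi$ do not depend on $a,b$. The logarithmic derivative $p-q$ of $\phi\psi$ is at least $1$ for $s\leq-1$, and at most $-1/2$ for $s\geq1$. Hence $T=\int_\R\phi\psi\,ds\asymp1$. Also $T\leq D\leq\diam M\leq2T+\psi_0\eta$.

On $\{s\leq-a\}$ we have $\psi\geq e^a$. So the point $s=-\infty$, $y=\eta/2$ shows that
$$R\geq\min\Bigl\{\frac{e^a\eta}2,\int_{-\infty}^{-a}\phi\psi\,ds\Bigr\}.$$
Given $a$, take $b$ so large that $\psi_0\eta\leq1$ and $R\geq e^a\eta/2$. A function $F(s)$ supported in $[-1,1]$ has Rayleigh quotient
$$\frac{\eta\int\dot F^2ds}{2\int F^2\phi^2\psi\,ds}.$$
Thus $\sigma_k(M)\leq Ck^2\eta\leq Ck^2e^{-a}R$. Let $a\to\infty$.

\emph{Failure of \eqref{eq:main1}.} For these manifolds, H1 and H2 hold with any $\epsilon$. Let $\Delta=\diam M$ and $\epsilon=9\Delta^2/R$. Then $2\Delta\leq\rho_\epsilon\leq3\Delta$, so $M$ has $d_{\rho_\epsilon}$-diameter at most $1/2$. Two boundary points at distance $D$, joined by one edge, form a $(\rho_\epsilon,L)$-discretization with $L$ independent of $a$. Their weights are equal, so $\sigma_2(\Gamma)=4$. But $\epsilon\sigma_2(M)\to0$.

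\emph{Second family: $n\geq20$.} Let $l=n-3$ and $\beta=2.04$, so that $\beta>2$ and $8\beta(\beta-1)<17\leq l$. For $a\geq2$ and $t\in[0,\pi]$, put
$$P=1+a^2\sin^2t,\qquad\phi=P^{-1/4}\sin t,\qquad f=\Bigl(\frac P{1+a^2}\Bigr)^{\beta/2}.$$
For $\eta>0$, the metric $g=dt^2+\phi^2g_{S^l}+\eta^2f^2g_{S^2}$ is smooth on $S^{l+1}\times S^2$. Let $M$ be the product of $S^{l+1}$ with a closed hemisphere. Its boundary is totally geodesic.

With $\vartheta=1-1/P\in[0,1)$ we have $\vartheta'=2\vartheta(1-\vartheta)\cot t$, and
\begin{align*}
\frac{\phi'}\phi&=\Bigl(1-\frac\vartheta2\Bigr)\cot t,&
-\frac{\phi''}\phi&=1-\frac\vartheta2+\vartheta\Bigl(\frac32-\frac{5\vartheta}4\Bigr)\cot^2t,\\
\frac{f'}f&=\beta\vartheta\cot t,&
\frac{f''}f&=\beta\vartheta\bigl(1+(\beta-2)\vartheta\bigr)\cot^2t-\beta\vartheta.
\end{align*}
The Ricci tensor is diagonal. In the direction of $\partial_t$ it equals
$$-l\frac{\phi''}\phi-2\frac{f''}f\geq\Bigl(\frac l4-2\beta(\beta-1)\Bigr)\vartheta\cot^2t\geq0.$$
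Along $S^l$, using $\phi^{-2}\geq\cot^2t$, it equals
$$-\frac{\phi''}\phi+(l-1)\frac{1-\phi'^2}{\phi^2}-2\frac{\phi'f'}{\phi f}\geq(l-1-2\beta)\,\vartheta\Bigl(1-\frac\vartheta2\Bigr)\cot^2t\geq0.$$
Along $S^2$ it equals $(\eta f)^{-2}-f''/f-(f'/f)^2-l\phi'f'/(\phi f)$. The last three terms are bounded and independent of $\eta$. So $\Ric\geq0$ once $\eta\leq1/4$ is small enough in terms of $a$.

We have $f\leq1$ everywhere and $f\geq1/3$ on $[\pi/4,3\pi/4]$. This interval carries at least half of $\int\phi^l\,dt$, because $\phi$ is symmetric about $\pi/2$ and increasing on $[0,\pi/2]$. Hence
$$\pi\leq D\leq\diam M\leq4,\qquad R\asymp\eta,\qquad\frac{|M|}{|\Sigma|}=\eta\frac{\int f^2\phi^l\,dt}{\int f\phi^l\,dt}\asymp\eta.$$
On $[1/a,2/a]$ we have $\phi\asymp1/a$ and $f\asymp a^{-\beta}$. A function $F(t)$ supported there has Rayleigh quotient
$$\eta\frac{\int F'^2f^2\phi^l\,dt}{\int F^2f\phi^l\,dt}\leq C\eta a^{-\beta}\frac{\int F'^2dt}{\int F^2dt}.$$
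Thus $\sigma_k(M)\leq Ck^2\eta\,a^{2-\beta}$. Let $a\to\infty$.
\end{proof}

\begin{remark}\label{rem:area}
Discretize the second family with a fixed constant mesh and a fixed $L$. By (R1), the graphs have a bounded number of vertices, and all the weights $m_v$ are comparable to $|M_j|$. Replace the weights in $\|\cdot\|_{V_\Sigma}$ by any positive weights of total mass $O(|\Sigma_j|)$. Then the second eigenvalue of the graph is at least $c|M_j|/|\Sigma_j|$, and so it is not comparable to $\sigma_2(M_j)$.
\end{remark}

\begin{remark}\label{rem:necessary}
Standard examples, with $\epsilon=1$, account for the other features of Theorem~\ref{thm:main}.
\begin{itemize}
\item For H1, join two fixed manifolds with product collars by a short interior neck, and shrink the neck. Then $\sigma_2(M)\to0$. The graphs have boundedly many vertices, with weights bounded above and below, so $\sigma_2(\Gamma)\geq c$.
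\item For H2, remove from the round sphere two antipodal caps whose radius tends to $0$. Separation of variables gives $\sigma_2(M)\to\infty$, although $N\geq2$. So \eqref{eq:main2} fails.
\item The mesh cannot be taken constant. On the flat cylinder $S^1\times[0,w]$, every $\sigma_k$ tends to $0$ with $w$, while a constant mesh keeps $N$ bounded.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABHN} A.~Al Sayed, B.~Bogosel, A.~Henrot and F.~Nacry. Maximization of the Steklov eigenvalues with a diameter constraint. arXiv:2004.14142.

\bibitem{AC} M.~T. Anderson and J.~Cheeger. $C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below. \emph{J. Differential Geom.}, 35:265--281, 1992.

\bibitem{AB} S.~Audet-Beaumont. A graph discretization of the Steklov and Neumann problems on domains in complete Riemannian manifolds. arXiv:2611.17491.

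\bibitem{BNS} E.~Bru\`e, A.~Naber and D.~Semola. Boundary regularity and stability for spaces with Ricci bounded below. \emph{Invent. Math.}, 228:777--891, 2022.

\bibitem{Chavel} I.~Chavel. \emph{Isoperimetric inequalities}. Cambridge University Press, 2001.

\bibitem{CC} J.~Cheeger and T.~H. Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.}, 144:189--237, 1996.

\bibitem{CG} J.~Cheeger and D.~Gromoll. On the structure of complete manifolds of nonnegative curvature. \emph{Ann. of Math.}, 96:413--443, 1972.

\bibitem{CGGS} B.~Colbois, A.~Girouard, C.~Gordon and D.~Sher. Some recent developments on the Steklov eigenvalue problem. \emph{Rev. Mat. Complut.}, 37:1--161, 2024.

\bibitem{CGH} B.~Colbois, A.~Girouard and A.~Hassannezhad. The Steklov and Laplacian spectra of Riemannian manifolds with boundary. \emph{J. Funct. Anal.}, 278:108409, 2020.

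\bibitem{CGR} B.~Colbois, A.~Girouard and B.~Raveendran. The Steklov spectrum and coarse discretizations of manifolds with boundary. arXiv:1612.07665.

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste. Vari\'et\'es riemanniennes isom\'etriques \`a l'infini. \emph{Rev. Mat. Iberoamericana}, 11:687--726, 1995.

\bibitem{Croke} C.~B. Croke. Some isoperimetric inequalities and eigenvalue estimates. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 13:419--435, 1980.

\bibitem{Fefferman} C.~Fefferman. The uncertainty principle. \emph{Bull. Amer. Math. Soc.}, 9:129--206, 1983.

\bibitem{HK} P.~Haj{\l}asz and P.~Koskela. Sobolev met Poincar\'e. \emph{Mem. Amer. Math. Soc.}, 145(688), 2000.

\bibitem{Han} B.-X. Han. Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds. \emph{Adv. Math.}, 373:107327, 2020.

\bibitem{HeK} E.~Heintze and H.~Karcher. A general comparison theorem with applications to volume estimates for submanifolds. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 11:451--470, 1978.

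\bibitem{HM} A.~Henrot and M.~Michetti. A comparison between Neumann and Steklov eigenvalues. arXiv:2107.10075.

\bibitem{Kanai} M.~Kanai. Rough isometries, and combinatorial approximations of geometries of noncompact Riemannian manifolds. \emph{J. Math. Soc. Japan}, 37:391--413, 1985.

\bibitem{Lyons} A.~Lyons. Spectral convergence of the discrete Steklov problem. arXiv:2610.40920.

\bibitem{Mantuano} T.~Mantuano. Discretization of compact Riemannian manifolds applied to the spectrum of Laplacian. \emph{Ann. Global Anal. Geom.}, 27:33--46, 2005.

\bibitem{Tiwari} A.~Tiwari. A weighted discretization of Riemannian manifolds with lower Ricci bounds. arXiv:2608.02405.

\bibitem{Wei} G.~Wei. Examples of complete manifolds of positive Ricci curvature with nilpotent isometry groups. \emph{Bull. Amer. Math. Soc.}, 19:311--313, 1988.

\end{thebibliography}

\end{document}
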